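\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\addtokomafont{title}{\rmfamily\itshape}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{theomain}{Theorem}
\renewcommand{\thetheomain}{\Alph{theomain}}
\newtheorem{coromain}[theomain]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\Id}{\operatorname{Id}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}

\title{Horseshoes of zipper maps:\\ the typical and the exceptional}
\author{Claude}
\date{Autonomous unpublished manuscript}

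\begin{document}
\maketitle

\begin{abstract}
Zipper maps form a four-parameter family of irregular maps of the interval. Kloeckner and Mihalache proved that some of them admit horseshoes of all orders, and asked for which parameters this happens.

We determine these parameters up to a set that is both null and meagre: they are those for which the graph crosses the diagonal upward. In particular, almost every hypersensitive zipper map admits horseshoes of all orders.

We then show that ``almost every'' cannot be replaced by ``every''. There are hypersensitive zipper maps with exactly five fixed points and no horseshoe at all, and their parameters form a set of Hausdorff dimension $4$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A continuous interval map of positive entropy has a horseshoe in some iterate \cite{Mis}. When the map oscillates steeply at every place and every scale, one expects much more: the map itself should have horseshoes with as many branches as one likes. This article puts that expectation to the test on zipper maps. It turns out to be right for almost all parameters, and wrong on a set of full dimension.

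\subsection{Zipper maps}

Let $\cP\subset\mathbb{R}^4$ be the set of parameters $p=\big((x_1,y_1),(x_2,y_2)\big)$ with $0<x_1<x_2<1$ and $0<y_2<y_1<1$. We associate to $p$ three widths, three heights and three slopes,
\[(a_0,a_1,a_2)=(x_1,\,x_2-x_1,\,1-x_2),\quad (b_0,b_1,b_2)=(y_1,\,y_1-y_2,\,1-y_2),\quad \lambda_i=\frac{b_i}{a_i},\]
as well as the affine maps
\begin{align*}
H_0(x)&=a_0x, & H_1(x)&=x_1+a_1x, & H_2(x)&=x_2+a_2x,\\
V_0(y)&=b_0y, & V_1(y)&=y_1-b_1y, & V_2(y)&=y_2+b_2y.
\end{align*}
The \emph{zipper map} $T=Z_p$ is the unique continuous map $[0,1]\to[0,1]$ such that
\[T\circ H_i=V_i\circ T\qquad (i=0,1,2).\]
It fixes $0$ and $1$, and sends $x_1$ to $y_1$ and $x_2$ to $y_2$. These functions go back to Bruneau \cite{Bru}, and the study of their dynamics was started by Kloeckner and Mihalache \cite{KM}. Following them, we call $p$ and $Z_p$ \emph{hypersensitive} when $\lambda_0,\lambda_1,\lambda_2>1$, and \emph{symmetric} when $x_1+x_2=y_1+y_2=1$.

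\subsection{Main results}

A \emph{horseshoe of order $k\ge2$} is a family of $k$ non-degenerate compact intervals with disjoint interiors, such that the image of each one contains all of them. Theorem A of \cite{KM} states that a hypersensitive zipper map admits horseshoes of all orders if it is symmetric, or if
\begin{equation}\label{e:B}
y_1^2>y_2\quad\text{and}\quad y_1>(2-y_2)y_2,
\end{equation}
and its authors ask for the exact range of this conclusion. Bounds on the metric mean dimension of zipper maps have since been obtained in \cite{BCP}, but we know of no progress on this question.

Let $\cU$ be the set of parameters for which the graph crosses the diagonal upward:
\[\cU=\big\{p\in\cP \mid \text{there are $u<v$ with $Z_p(u)<u$ and $Z_p(v)>v$}\big\}.\]
A subset of $\cP$ is called \emph{negligible} when it is both Lebesgue-null and meagre. Our first result answers the question up to a negligible set, with no assumption on $p$.

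\begin{theomain}\label{t:typical}
The set $\cU$ is open and contains every hypersensitive parameter. Moreover:
\begin{enumerate}
\item if $p\notin\cU$, then $Z_p$ has no horseshoe of order $4$;
\item for all $p\in\cU$ outside a negligible set, $Z_p$ admits horseshoes of all orders.
\end{enumerate}
\end{theomain}

\begin{coromain}\label{c:dichotomy}
For all $p\in\cP$ outside a negligible set, either $Z_p$ admits horseshoes of all orders, or it has at most three fixed points and no horseshoe.
\end{coromain}

The universality properties of \cite[Corollaries B and C]{KM} (realisation of all orders by orbits, embedding of all finite dynamical systems) depend only on the presence of horseshoes of all orders. They thus hold for almost every hypersensitive zipper map. It is natural to guess that the negligible set is an artefact of the proof, at least in the hypersensitive case. It is not.

\begin{theomain}\label{t:exceptional}
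There exist hypersensitive zipper maps with exactly five fixed points and no horseshoe, not even of order $2$. The set of their parameters has Hausdorff dimension $4$.
\end{theomain}

These maps have infinite entropy and even positive Euclidean metric mean dimension \cite[Theorem D]{KM}, yet the identity of a six-point set does not embed in them. Five is the least possible number of fixed points (Lemma \ref{l:explicit}).

The closest precedent we know is due to Baker and Bender \cite{BB}. They consider Okamoto's functions, which are the symmetric zipper maps with $x_1=\frac13$, and show that for $y_1$ close to $\frac12$ some horizontal line meets the graph in exactly three points. In Theorem \ref{t:exceptional} the line is imposed and has slope $1$, and it is the parameter that must be adjusted.

In some parts of the parameter space there is no exception. The next statement contains Theorem A of \cite{KM}: the ``and'' of \eqref{e:B} becomes an ``or'', hypersensitivity is relaxed to the necessary condition $p\in\cU$, and the surface of symmetric parameters is enlarged to a hypersurface.

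\begin{theomain}\label{t:sure}
The map $Z_p$ admits horseshoes of all orders in each of these cases:
\begin{enumerate}
\item\label{i:or} $p\in\cU$, and $y_1^2>y_2$ or $y_1>(2-y_2)y_2$;
\item\label{i:centre} $\lambda_1>1$ and $x_1/(1-a_1)=y_1/(1+b_1)$.
\end{enumerate}
\end{theomain}

Last, we locate $\cU$ beyond the hypersensitive region. Set
\[\cC=\{p\in\cP\mid \lambda_0>1\text{ and }\lambda_2>1\},\qquad \chi(p)=\sum_{i=0}^2a_i\log\lambda_i.\]
The sign of $\chi$ is known to decide whether $Z_p$ is differentiable almost everywhere \cite{All}.

\begin{theomain}\label{t:location}
The set $\cU$ has the following properties.
\begin{enumerate}
\item\label{i:dense} It is a dense subset of $\cC$.
\item\label{i:full} It contains almost every $p\in\cC$ such that $\chi(p)>0$.
\item\label{i:sharp} If $p_0\in\cC$ is symmetric and $\chi(p_0)<0$, then every neighbourhood of $p_0$ meets $\cC\setminus\cU$ in a set of positive measure.
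\end{enumerate}
\end{theomain}

Horseshoes of all orders are therefore Baire-generic in $\cC$ and absent outside $\cC$, but they do not have full measure in $\cC$: the last item applies for instance to $x_1=0.01$, $y_1=0.51$.

\subsection{Further directions}

We do not describe the exceptional set of Theorem \ref{t:typical} point by point, and we do not know whether it is nowhere dense. Our examples arise from a nested construction, and it would be pleasant to have one with explicit algebraic parameters. One may also ask whether every hypersensitive zipper map has an iterate with horseshoes of all orders.

\section{Preliminaries on zipper maps}

\subsection{Words and tiles}

We keep the symbolic notation of \cite{KM}. For a word $\omega=i_1\dots i_n$ in the letters $0,1,2$ we write $H_\omega=H_{i_1}\circ\dots\circ H_{i_n}$ and $V_\omega=V_{i_1}\circ\dots\circ V_{i_n}$, and we let $a_\omega$, $b_\omega$, $\lambda_\omega$ be the products of the corresponding $a_i$, $b_i$, $\lambda_i$. Exponents denote repeated letters.

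The \emph{tile} $I_\omega=H_\omega([0,1])$ has length $a_\omega$, and its image $T(I_\omega)=V_\omega([0,1])=:J_\omega$ has length $b_\omega$. The tiles of a given depth $n$ cover $[0,1]$ and have disjoint interiors. If $I_\omega$ contains a fixed point of $T$, then this point also lies in $J_\omega$, so that
\begin{equation}\label{e:near}
\lvert x-y\rvert\le a_\omega+b_\omega\qquad\text{for all }x\in I_\omega,\ y\in J_\omega.
\end{equation}

A word is \emph{even} or \emph{odd} according to the number of its letters $1$; the map $V_\omega$ is increasing exactly when $\omega$ is even. Adjacent tiles of the same depth have words $\sigma02^j,\sigma10^j$ or $\sigma12^j,\sigma20^j$, hence opposite parities.

For an infinite word $\xi$ with prefixes $\xi|n$, let $X(\xi)$ be the point common to all $I_{\xi|n}$ and $Y(\xi)$ the point common to all $J_{\xi|n}$. We call $\xi$ a \emph{code} of $X(\xi)$. Both $X$ and $Y$ are continuous in $(p,\xi)$, and $T(X(\xi))=Y(\xi)$. Since $Y$ takes the values $0$ and $1$ only at $0^\infty$ and $2^\infty$, the map $T$ sends $(0,1)$ into itself. Fixed points in $(0,1)$ are called \emph{interior}.

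Conjugating by $x\mapsto1-x$ turns a zipper map into another one and exchanges the letters $0$ and $2$. This is what we mean below by ``symmetry''.

\subsection{Bounding lines}

Set $\kappa=y_2/x_2$ and $\kappa'=(1-y_1)/(1-x_1)$.

\begin{lemm}\label{l:lines}
If $\lambda_0\le1$ then $T\le\Id$, and if $\lambda_2\le1$ then $T\ge\Id$; in particular $\cU\subset\cC$. If $p\in\cC$, then for all $x\in[0,1]$
\[T(x)\ge\kappa x\qquad\text{and}\qquad 1-T(x)\ge\kappa'(1-x).\]
\end{lemm}

\begin{proof}
A non-empty closed subset of the unit square which is sent into itself by the three maps $(x,y)\mapsto(H_i(x),V_i(y))$ contains the graph of $T$.

If $\lambda_0\le1$, i.e.\ $y_1\le x_1$, the set $\{y\le x\}$ has this property. Indeed $V_0\le H_0$, $V_1\le y_1\le x_1\le H_1$, and $V_2\le H_2$ since $y_2<x_2$.

If $p\in\cC$, the set $\{y\ge\kappa x\}$ has this property. Indeed $y\ge\kappa x$ implies $b_0y\ge\kappa a_0x$, $V_1(y)\ge y_2\ge\kappa H_1(x)$ and $y_2+b_2y\ge\kappa(x_2+a_2x)$. The other two claims follow by symmetry.
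\end{proof}

By self-affinity, if $p\in\cC$, $\omega$ is even and $I_\omega=[c,e]$, then for all $x\in I_\omega$
\begin{equation}\label{e:cone}
T(x)-T(c)\ge\lambda_\omega\kappa\,(x-c)\qquad\text{and}\qquad T(e)-T(x)\ge\lambda_\omega\kappa'\,(e-x).
\end{equation}

\subsection{Moving the parameter}

A \emph{track} is a segment of $\cP$ obtained by fixing $y_1$, $y_2$ and $a_1$. We parametrise it by $\tau=x_1\in(0,1-a_1)$. Along a track the maps $V_\omega$ do not change, while all tiles drift to the right at a controlled speed.

\begin{lemm}\label{l:speed}
For every non-empty word $\omega$ and every $x\in[0,1]$,
\[\min\big(H_\omega(x),1-H_\omega(x)\big)\le\partial_\tau H_\omega(x)\le\frac1{1-\max_i a_i}.\]
If $\omega$ begins with $1$, then $\partial_\tau H_\omega(x)\ge1$.
\end{lemm}

\begin{proof}
We have $\partial_\tau H_0(x)=x$, $\partial_\tau H_1(x)=1$, $\partial_\tau H_2(x)=1-x$, and
\[\partial_\tau H_{i\sigma}(x)=(\partial_\tau H_i)(H_\sigma(x))+a_i\,\partial_\tau H_\sigma(x).\]
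By induction, $\partial_\tau H_\omega(x)$ is non-negative and satisfies the upper bound. The lower bounds come from the first term alone, since $x\ge H_0(x)$ and $1-x\ge1-H_2(x)$.
\end{proof}

Passing to the limit, we see that $\tau\mapsto X(\xi)$ is locally Lipschitz, uniformly in $\xi$, and that it is strictly increasing unless $\xi$ is $0^\infty$ or $2^\infty$.

\subsection{What a horseshoe requires}

\begin{lemm}\label{l:necessary}
If $T$ has a horseshoe, then it has two distinct interior fixed points at distance at most $2\lVert T-\Id\rVert_\infty$. If $T$ has a horseshoe of order $4$, then $p\in\cU$.
\end{lemm}

\begin{proof}
Let $K_1,K_2$ form a horseshoe, numbered from left to right, and let $[\alpha,\beta]$ be their convex hull. Each $T(K_i)$ contains $[\alpha,\beta]$, so there are $u_i,v_i\in K_i$ with $T(u_i)=\alpha$ and $T(v_i)=\beta$. As $u_2>0$ and $v_1<1$, we have $[\alpha,\beta]\subset(0,1)$. As $v_1\le u_2$, we have
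\[\beta-\alpha=T(v_1)-T(u_2)\le2\lVert T-\Id\rVert_\infty.\]
Each $K_i$ contains a fixed point between $u_i$ and $v_i$. The one in $K_1$ is not $\max K_1$, for it would then be $u_1$ or $v_1$, whereas $\alpha<\max K_1<\beta$. The two fixed points are thus distinct.

Now let $K_1,\dots,K_4$ form a horseshoe, numbered from left to right, with convex hull $[\alpha,\beta]$. There are $u\in K_2$ with $T(u)=\alpha<u$ and $v\in K_3$ with $T(v)=\beta>v$, and necessarily $u<v$.
\end{proof}

\section{Horseshoes for typical parameters}

In this section we prove Theorem \ref{t:typical} and Corollary \ref{c:dichotomy}. An upward crossing produces a fixed point near which the graph is arbitrarily steep. Moving along a track, we can then slide a thin tile to whichever height we please inside its own image, and some heights produce large horseshoes.

\subsection{Upward crossings}

\begin{lemm}\label{l:explicit}
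If $p\in\cC$ satisfies $y_1y_2<x_1x_2$ or $(1-y_1)(1-y_2)<(1-x_1)(1-x_2)$, then $p\in\cU$. This is the case of every hypersensitive parameter. For every $p\in\cU$, the map $T$ has at least five fixed points.
\end{lemm}

\begin{proof}
Under the first inequality, take $u=H_0(x_2)=x_1x_2$ and $v=x_1$: we have $T(u)=y_1y_2<u$ and $T(v)=y_1>v$. The second inequality is handled by symmetry.

Suppose that $p$ is hypersensitive and that both inequalities fail. The failure of the first one reads $(y_1+y_2)^2-b_1^2\ge(x_1+x_2)^2-a_1^2$. Since $b_1>a_1$, this gives $y_1+y_2>x_1+x_2$. In the same way, the failure of the second one gives $2-y_1-y_2>2-x_1-x_2$, a contradiction.

Finally let $p\in\cU\subset\cC$. Then $T(x_1^n)=y_1^n>x_1^n$ for all $n\ge1$, and symmetrically $T<\Id$ at points arbitrarily close to $1$. Hence $T-\Id$ changes sign at least three times in $(0,1)$.
\end{proof}

\begin{defi}
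A word $\omega$ is \emph{crossed} if it is even and $I_\omega\subset\intr J_\omega$. An interior fixed point is \emph{steep} if it has a code $\xi$ such that $\sup_n\lambda_{\xi|n}=\infty$.
\end{defi}

It is convenient to use the affine map $L_\omega=V_\omega^{-1}\circ H_\omega$, whose graph is the diagonal seen in the coordinates of $I_\omega\times J_\omega$, as in the zoom-in argument of \cite{KM}. Its slope is $\pm1/\lambda_\omega$, and $\omega$ is crossed exactly when $L_\omega$ is increasing, $L_\omega(0)>0$ and $L_\omega(1)<1$.

\begin{lemm}\label{l:crossed}
A parameter lies in $\cU$ if and only if it has a crossed word; in particular $\cU$ is open. If $\omega$ is crossed, then so is $\omega0$ or $\omega2$. Consequently, for every $p\in\cU$ there are crossed words with arbitrarily large $\lambda_\omega$, and $T$ has a steep fixed point.
\end{lemm}

\begin{proof}
If $\omega$ is crossed, the endpoints of $I_\omega$ show that $p\in\cU$. Conversely let $u<v$ be as in the definition of $\cU$. By continuity we may assume that they are endpoints of tiles of the same depth $n$. Among the endpoints of such tiles, let $v'$ be the first one after $u$ with $T(v')>v'$, and let $u'$ be the last one before $v'$ with $T(u')<u'$.

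Every tile $[c,e]$ of depth $n$ between $u'$ and $v'$ satisfies $T(c)\le c<e\le T(e)$, so its word is even. Since parities alternate, $[u',v']$ is a single tile, and its word is crossed. Being crossed is an open condition on $p$, so $\cU$ is open.

Let $\omega$ be crossed. If $L_\omega(x_1)<y_1$, then $\omega0$ is crossed. Otherwise $L_\omega(x_2)>L_\omega(x_1)\ge y_1>y_2$, and $\omega2$ is crossed. We can thus extend $\omega$, using only the letters $0$ and $2$, to an infinite word $\xi$ all of whose long prefixes are crossed. Then $X(\xi)$ lies in all the $J_{\xi|n}$, so it is a fixed point, and it is interior because $I_\omega\subset(0,1)$. As $\lambda_0,\lambda_2>1$, we have $\lambda_{\xi|n}\to\infty$.
\end{proof}

\subsection{From steep fixed points to horseshoes}

For $k\ge1$, let $\cG_k$ be the open set of parameters such that $I_\omega\subset\intr J_{\omega1^k}$ for some word $\omega$. The following mechanism is the one used in \cite{KM} for symmetric parameters.

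\begin{lemm}\label{l:Gk}
If $p\in\cG_k$, then $T$ has a horseshoe of order $2k$.
\end{lemm}

\begin{proof}
The $2k$ tiles $I_{\omega1^ji}$ with $0\le j<k$ and $i\in\{0,2\}$ have disjoint interiors and lie in $I_\omega$. Since $J_1=J_0\cap J_2$, their images satisfy $J_{\omega1^ji}\supset J_{\omega1^{j+1}}\supset J_{\omega1^k}\supset I_\omega$.
\end{proof}

\begin{prop}\label{p:porous}
On every track, almost every parameter for which $T$ has a steep fixed point belongs to $\bigcap_k\cG_k$.
\end{prop}

\begin{proof}
Fix $k$, and let $\tau_0$ be a parameter with a steep fixed point $z$, of code $\xi$. We show that for some $c>0$ and arbitrarily small $r$, the segment $[\tau_0-r,\tau_0+r]$ contains a segment of length $cr$ included in $\cG_k$. Then $\tau_0$ is not a density point of the complement of $\cG_k$, and Lebesgue's density theorem concludes.

Consider the prefixes $\omega=\xi|n$ such that $\lambda_\omega\ge8b_1^{-k}$ at $\tau_0$; there are arbitrarily long ones. Set $h(\tau)=H_\omega(0)$. As $n\to\infty$ we have $h(\tau_0)\to z\in(0,1)$. By Lemma \ref{l:speed}, there are thus a neighbourhood of $\tau_0$ and constants $c_1,c_2>0$, all independent of $n$, such that $c_1\le h'\le c_2$ on this neighbourhood for large $n$.

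Set $r=2b_\omega/c_1$ and $K=[\tau_0-r,\tau_0+r]$. By \eqref{e:near}, every point of $J_\omega$ is within $2b_\omega$ of $h(\tau_0)$, so $h(K)\supset J_\omega$ for large $n$. Moreover $\lvert\partial_\tau\log a_\omega\rvert\le n/\min_ia_i$ and $nr\to0$. For large $n$ we therefore have, throughout $K$,
\[a_\omega\le2a_\omega(\tau_0)\le\tfrac14b_\omega b_1^k=\tfrac14\lvert J_{\omega1^k}\rvert.\]
The $\tau\in K$ for which $h(\tau)$ lies in the middle third of $J_{\omega1^k}$ form a segment of length at least $b_\omega b_1^k/(3c_2)=cr$, where $c=c_1b_1^k/(6c_2)$. For these parameters, $I_\omega=[h,h+a_\omega]\subset\intr J_{\omega1^k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:typical}]
By Lemmas \ref{l:necessary}, \ref{l:explicit} and \ref{l:crossed}, only the second item remains. By Lemma \ref{l:crossed} and Proposition \ref{p:porous}, the set $\cU\setminus\cG_k$ meets every track in a null set. It is closed in $\cU$, so it is null by Fubini's theorem, and hence nowhere dense. The union of these sets over $k$ is negligible, and Lemma \ref{l:Gk} applies to all other parameters of $\cU$.
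\end{proof}

\begin{proof}[Proof of Corollary \ref{c:dichotomy}]
Let $\omega$ be a word which is not of the form $0^n$ or $2^n$. The function
\[p\longmapsto\min_{I_\omega}\,(T-\Id)=\min_\xi\big(Y(\omega\xi)-X(\omega\xi)\big)\]
is continuous, and strictly decreasing along tracks. Its zero set is thus closed and null. The same holds with $\max$ in place of $\min$. Let $N$ be the union of all these zero sets, which is negligible.

If $p\notin N$, then $T-\Id$ takes both signs in every neighbourhood of each interior fixed point, so the presence of two interior fixed points forces $p\in\cU$. Hence for $p\notin N\cup\cU$ there are at most three fixed points, and no horseshoe by Lemma \ref{l:necessary}. Parameters in $\cU$ are covered by Theorem \ref{t:typical}.
\end{proof}

\section{Hypersensitive maps without horseshoes}

In this section we prove Theorem \ref{t:exceptional}. We work with maps very close to the identity, whose interior fixed points are confined to three small tiles. Inside each of them, the fixed points stay in a single subtile as long as they avoid the very short middle tiles. We arrange this for the three tiles at once and at all depths, by discarding parameters scale after scale. This type of construction is classical for badly approximable numbers \cite{Sch} and is related to the intersection of thick Cantor sets \cite{HKY}; the argument below is self-contained.

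\subsection{A region of parameters}

Fix an integer $m\ge5$ and set $M=2^m$. Fix a power of two $n\ge10^5M$, and set
\[\theta=n2^{-n-1}=2^{-j},\qquad\text{where } j=n+1-\log_2n.\]
Note that $\theta\le1/n$. The number $\ve>0$ is chosen last, as small as needed in terms of $m$ and $n$, and the constants in $O(\cdot)$ depend only on $m$ and $n$. We consider the tracks such that
\begin{equation}\label{e:tracks}
\lvert y_1-\tfrac12-\ve\rvert<\ve^2,\qquad\lvert y_2-\tfrac12+\ve\rvert<\ve^2,\qquad0<a_1<\ve^2,
\end{equation}
and on each of them the parameters
\begin{equation}\label{e:range}
\tau=x_1=\tfrac12-t\ve,\qquad \tfrac\theta4\le t\le\tfrac\theta2.
\end{equation}
Up to errors $O(\ve^2)$, we have
\begin{gather*}
a_0=\tfrac12-t\ve,\qquad a_2=\tfrac12+t\ve,\qquad b_0=b_2=\tfrac12+\ve,\qquad b_1=2\ve,\\
\lambda_0=1+2(1+t)\ve,\qquad\lambda_2=1+2(1-t)\ve,\\
\kappa=1-2(1-t)\ve,\qquad\kappa'=1-2(1+t)\ve.
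\end{gather*}
All these parameters are hypersensitive, and Lemma \ref{l:lines} gives
\begin{equation}\label{e:close}
\lVert T-\Id\rVert_\infty\le\max(1-\kappa,1-\kappa')\le3\ve.
\end{equation}
Let $e=H_2(x_1)=\frac34+O(\ve)$ be the common endpoint of $I_{20}$ and $I_{21}$. Then
\[\nu:=T(e)-e=(1-x_1)(1-x_2)-(1-y_1)(1-y_2)=t\ve+O(\ve^2)>0.\]
We call \emph{roots} the three words $1\,2\,0^j$, $2\,0\,2^n$ and $2\,1\,0^j$.

\begin{lemm}\label{l:roots}
Every interior fixed point lies in the tile of a root, and each of these three tiles contains a fixed point.
\end{lemm}

\begin{proof}
We have $\lambda_0\kappa=1+4t\ve+O(\ve^2)>1$ and $\lambda_2^2\kappa'=1+(2-6t)\ve+O(\ve^2)>1$. By \eqref{e:cone}, $T>\Id$ on $I_0\setminus\{0\}$ and $T<\Id$ on $I_{22}\setminus\{1\}$. The interior fixed points thus lie in $I_1\cup I_{20}\cup I_{21}$. At the successive endpoints $x_1$, $x_2$, $e$, $H_2(x_2)$ of these tiles, $T-\Id$ has signs $+,-,+,-$, so each of them contains a fixed point in its interior. It remains to localise these fixed points.

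If $H_1(x)$ is fixed, then $b_1T(x)=y_1-x_1-a_1x$. By \eqref{e:close} this gives $x=\frac12+\frac t2+O(\ve)$. The endpoints of $I_{2\,0^j}$ are within $O(\ve)$ of $\frac12$ and $\frac12+\frac\theta2$, so $x\in I_{2\,0^j}$.

If $H_{21}(x)$ is fixed, then $b_2b_1T(x)=\nu-a_2a_1x$, so $x=t+O(\ve)$. Since $I_{0^j}=[0,\theta+O(\ve)]$, we get $x\in I_{0^j}$.

Last, let $z$ be a fixed point in $I_{2\,0\,2^i}$, with $0\le i<n$. This tile has right endpoint $e$, so \eqref{e:cone} yields $\nu+(e-z)\ge\lambda_0\lambda_2^{i+1}\kappa'\,(e-z)$. As $\lambda_0\lambda_2^{i+1}\kappa'=1+2(i+1)(1-t)\ve+O(\ve^2)$, we obtain
\[e-z\le\frac{t}{2(i+1)(1-t)}+O(\ve)\le\frac{\theta}{3(i+1)}+O(\ve).\]
The sequence $(k2^{-k-1})_{k\ge1}$ is non-increasing, so $\theta\le(i+1)2^{-i-2}$ and $e-z\le\frac23\,2^{-i-3}+O(\ve)$. This is less than the length $2^{-i-3}+O(\ve)$ of $I_{2\,0\,2^{i+1}}$, which therefore contains $z$. By induction, all fixed points of $I_{20}$ lie in $I_{2\,0\,2^n}$.
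\end{proof}

\subsection{Locating the fixed points in a tile}

A word is \emph{admissible} if it consists of a root followed by letters $0$ and $2$. For such a word we consider the affine function
\[\Delta_\omega(x)=V_\omega(x)-H_\omega(x).\]
If $\omega$ is even, it is increasing with slope $w_\omega:=b_\omega-a_\omega$. If $\omega$ is odd, it is decreasing with slope $-w_\omega$, where $w_\omega:=b_\omega+a_\omega$.

\begin{lemm}\label{l:estimates}
Roots satisfy $\frac34\theta\ve\le w_\omega\le2\theta\ve$. For every admissible word $\omega$:
\begin{enumerate}
\item\label{i:bw} $\ve b_\omega\le w_\omega/n$;
\item\label{i:fix} if $H_\omega(x)$ is a fixed point, with $x\in[0,1]$, then $\lvert\Delta_\omega(x)\rvert\le3w_\omega/n$;
\item\label{i:der} $-3\le\partial_\tau\Delta_\omega(x)\le-\frac15$ for all $x\in[0,1]$, and $\lvert\partial_\tau w_\omega\rvert\le3$.
\end{enumerate}
\end{lemm}

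\begin{proof}
The two odd roots have $b_\omega=\theta\ve+O(\ve^2)$ and $a_\omega=O(\ve^2)$. The even root $2\,0\,2^n$ has $a_\omega=2^{-n-2}+O(\ve)$ and $\lambda_\omega=1+2(n+2-nt)\ve+O(\ve^2)$, whence $w_\omega=(1+\frac2n-t)\theta\ve+O(\ve^2)$. This proves the first claim.

For odd words, item \ref{i:bw} follows from $w_\omega\ge b_\omega$ and $\ve\le1/n$. For even words, $w_\omega/b_\omega=1-1/\lambda_\omega$. This is at least $n\ve$ for the even root, and it increases when letters $0$ or $2$ are appended.

If $H_\omega(x)$ is fixed, then $H_\omega(x)=V_\omega(T(x))$, so that $\lvert\Delta_\omega(x)\rvert=b_\omega\lvert x-T(x)\rvert\le3\ve b_\omega$. This gives item \ref{i:fix}.

Finally $I_\omega\subset[\frac15,\frac45]$ and $\max_ia_i\le\frac23$, so Lemma \ref{l:speed} gives $\frac15\le\partial_\tau H_\omega(x)\le3$. Since $a_\omega=H_\omega(1)-H_\omega(0)$, item \ref{i:der} follows.
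\end{proof}

\begin{lemm}\label{l:nohorseshoe}
If each of the three root tiles contains only one fixed point, then $T$ has exactly five fixed points and no horseshoe.
\end{lemm}

\begin{proof}
Let $z_1<z_2<z_3$ be the interior fixed points. We have $z_1=\frac12+O(\ve)$, $z_2\ge\frac34-2^{-n-2}+O(\ve)$ and $z_3\ge e$. Write $z_2=H_\omega(x)$ with $\omega=2\,0\,2^n$. Then $\Delta_\omega(x)=\nu-w_\omega(1-x)$ and $\nu\ge\theta\ve/5\ge w_\omega/10$. By Lemma \ref{l:estimates}, $1-x\ge\frac1{10}-\frac3n\ge\frac1{20}$, so $z_3-z_2\ge a_\omega/20$.

The distances between the $z_i$ are thus bounded below independently of $\ve$, and exceed $6\ve$ when $\ve$ is small. Lemma \ref{l:necessary} and \eqref{e:close} rule out horseshoes.
\end{proof}

\subsection{Selecting the parameters}

Fix a track satisfying \eqref{e:tracks}. A closed segment $K$ of length $\rho$ in the range \eqref{e:range} is said to be \emph{$k$-good} if there are three admissible words, one extending each root by at least $k$ letters, such that for all $\tau\in K$:
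\begin{itemize}
\item every interior fixed point lies in the tile of one of the three words;
\item each of the three words satisfies $100\rho\le w_\omega\le800\rho$.
\end{itemize}
By Lemmas \ref{l:roots} and \ref{l:estimates}, any segment of length $\rho_0=\theta\ve/200$ in the range \eqref{e:range} is $0$-good.

\begin{prop}\label{p:step}
If a $k$-good segment is cut into $M$ closed pieces of equal length, then at least $M/2$ of the pieces are $(k+1)$-good.
\end{prop}

It is important here that the smallness required of $\ve$ does not depend on $k$.

\begin{proof}
Let $K$ be $k$-good, of length $\rho$, and pick $\tau_0\in K$. Let $\omega$ be one of the three words and let $w$ be the value of $w_\omega$ at $\tau_0$. Define the integer $d$ by
\begin{equation}\label{e:d}
\frac{200\rho}M\le2^{-d}w<\frac{400\rho}M.
\end{equation}
Then $M/4<2^d\le4M$, so $1\le d\le m+2$. Consider the grid $\Gamma=2^{-d}\mathbb{Z}\cap[0,1]$.

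We discard every piece containing a parameter for which $\lvert\Delta_\omega(r)\rvert\le\rho/(20M)$ for some $r\in\Gamma$. For a given $r$, by item \ref{i:der} of Lemma \ref{l:estimates}, such parameters form an interval of length at most $\rho/(2M)$, which meets at most two pieces. By the same item, this interval is empty unless $\lvert\Delta_\omega(r)\rvert\le4\rho$ at $\tau_0$. This confines $r$ to an interval of length $8\rho/w$, which by \eqref{e:d} contains at most $1+M/25$ points of $\Gamma$. Doing this for the three words, we discard at most $6(1+M/25)\le M/2$ pieces.

Let $K'$ be a remaining piece, and return to the word $\omega$. For each $r\in\Gamma$, the sign of $\Delta_\omega(r)$ is constant on $K'$. Let $\tau\in K'$ and let $H_\omega(x)$ be a fixed point in $I_\omega$; there is at least one by Lemma \ref{l:roots}. Item \ref{i:fix} of Lemma \ref{l:estimates} gives
\[\lvert\Delta_\omega(x)\rvert\le\frac{2400\rho}n\le\frac\rho{40M}.\]
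Hence $\Delta_\omega(r)-\Delta_\omega(x)$ has the sign of $\Delta_\omega(r)$, and its absolute value is at least $\rho/(40M)$. It follows that the sign of $r-x$ depends neither on $\tau\in K'$ nor on the fixed point, and that $\lvert r-x\rvert\ge1/(32000M)$.

All these points $x$ thus lie in one and the same interval of the grid, at distance at least $1/(32000M)$ from its endpoints. As $\ve\to0$, the maps $H_0$ and $H_2$ tend to $x\mapsto x/2$ and $x\mapsto(1+x)/2$. Since $d\le m+2$, there is a word $\sigma\in\{0,2\}^d$ such that the endpoints of $I_\sigma$ are within $O(\ve)$ of those of this grid interval. Therefore, for all $\tau\in K'$, all fixed points of $I_\omega$ lie in $I_{\omega\sigma}$.

It remains to estimate $w_{\omega\sigma}$. Both $2^da_\sigma$ and $2^db_\sigma$ are within $4d\ve$ of $1$. Using $a_\omega\le b_\omega$ and item \ref{i:bw} of Lemma \ref{l:estimates}, we get
\[\lvert2^dw_{\omega\sigma}-w_\omega\rvert\le8d\ve b_\omega\le\frac{8(m+2)}n\,w_\omega\le\frac{w_\omega}{10}.\]
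In addition $\lvert w_\omega-w\rvert\le3\rho\le w/10$ on $K$. Thus $w/2\le2^dw_{\omega\sigma}\le2w$, and \eqref{e:d} gives $100\rho/M\le w_{\omega\sigma}\le800\rho/M$. The three words $\omega\sigma$ show that $K'$ is $(k+1)$-good.
\end{proof}

\subsection{End of the proof of Theorem \ref{t:exceptional}}

Start from a $0$-good segment of length $\rho_0$ and apply Proposition \ref{p:step} repeatedly, keeping exactly $M/2$ pieces each time. Let $F$ be the limit set. For $\tau\in F$, the fixed points in each root tile lie in a single tile of arbitrarily large depth, so there is only one of them. By Lemma \ref{l:nohorseshoe}, $F$ is contained in the set $E$ of hypersensitive parameters with exactly five fixed points and no horseshoe.

Set $s=1-1/m$, so that $M^s=M/2$, and give mass $M^{-sk}$ to each segment kept at step $k$. An interval of length between $\rho_0M^{-k-1}$ and $\rho_0M^{-k}$ meets at most three of these segments. By the mass distribution principle, the Hausdorff measure $\cH^s(F)$ is positive.

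This holds for every track in the open set \eqref{e:tracks}. The tracks are the fibres of the linear map $f:p\mapsto(y_1,y_2,a_1)$. Eilenberg's inequality \cite[Theorem 7.7]{Mat} states that for every set $E\subset\mathbb{R}^4$ and every Lipschitz map $f:\mathbb{R}^4\to\mathbb{R}^3$,
\[\int^*_{\mathbb{R}^3}\cH^s\big(E\cap f^{-1}(q)\big)\,\mathrm{d}q\le C(f,s)\,\cH^{s+3}(E).\]
Hence $E$ has Hausdorff dimension at least $4-1/m$, and $m$ is arbitrary. \qed

\section{Regions without exception}

In this section we prove Theorem \ref{t:sure}. The second case is immediate. Its hypothesis says that $H_1$ and $V_1$ have the same fixed point $z\in(0,1)$. The tile $I_{1^n}$ lies within $a_1^n$ of $z$, while $J_{1^{n+k}}$ contains all points within $b_1^{n+k}\min(z,1-z)$ of $z$. As $b_1>a_1$, taking $n$ large shows that $p\in\cG_k$, and Lemma \ref{l:Gk} applies.

For the first case, we only use the following covering property of the vertical maps:
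\begin{equation}\label{e:cover}
(0,1)=\bigcup_\sigma\intr J_{\sigma1}.
\end{equation}
It is closely related to the absence of non-trivial unique expansions in the pair of bases $(1/b_0,1/b_2)$, which is studied in \cite{KSZ}.

\begin{lemm}
If $y_1^2>y_2$ or $y_1>(2-y_2)y_2$, then \eqref{e:cover} holds.
\end{lemm}

\begin{proof}
The second inequality reads $(1-y_2)^2>1-y_1$, so by symmetry we may assume the first. Then consecutive intervals $\intr J_{0^i1}=(y_1^iy_2,\,y_1^{i+1})$, $i\ge0$, overlap, and their union is $(0,y_1)$. Since $V_2(0)<y_1$, the images of $(0,y_1)$ under the iterates of $V_2$ also overlap consecutively, and they cover $(0,1)$.
\end{proof}

\begin{prop}
If $p\in\cU$ satisfies \eqref{e:cover}, then $T$ admits horseshoes of all orders.
\end{prop}

\begin{proof}
Let $\omega$ be a crossed word. Appending a $0$ divides $L_\omega(0)$ by $b_0$, and appending a $2$ divides $1-L_\omega(1)$ by $b_2$.
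\begin{itemize}
\item If $L_\omega(0)<y_2$, then $L_{\omega0^i}(0)\in[y_2,\,y_2/b_0]$ for some $i$.
\item If $L_\omega(1)>y_1$, then $1-L_{\omega2^i}(1)\in[1-y_1,\,(1-y_1)/b_2]$ for some $i$.
\item Otherwise $L_\omega([0,1])\subset[y_2,y_1]$.
\end{itemize}
In all cases we get a word $\omega'$ with $\lambda_{\omega'}\ge\lambda_\omega$ such that $L_{\omega'}([0,1])$ meets a fixed compact subset of $(0,1)$. By Lemma \ref{l:crossed} and compactness, there are $y\in(0,1)$ and words $\omega_n$ such that the intervals $L_{\omega_n}([0,1])$ converge to $\{y\}$.

If $y\in\intr J_\sigma$, then \eqref{e:cover} applied to $V_\sigma^{-1}(y)$ provides a word $\sigma'$ such that $y\in\intr J_{\sigma\sigma'1}$. Then $y$ is interior to both $J_{\sigma\sigma'0}$ and $J_{\sigma\sigma'2}$. By induction, for every $k$ there are words $\sigma_1,\dots,\sigma_k$, none a prefix of another, such that $y\in\intr J_{\sigma_i}$ for all $i$.

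For large $n$ we have $L_{\omega_n}([0,1])\subset J_{\sigma_i}$ for all $i$, that is, $I_{\omega_n}\subset J_{\omega_n\sigma_i}$. The tiles $I_{\omega_n\sigma_i}$ then form a horseshoe of order $k$.
\end{proof}

\section{The size of the set of upward crossings}

In this section we prove the three items of Theorem \ref{t:location}. For $p\in\cC$ we have $T(x_1)>x_1$ and $T(x_2)<x_2$, so there is a fixed point whose code begins with $1$. For words beginning with $1$, Lemma \ref{l:speed} shows that on any track and for any $\delta>0$,
\begin{equation}\label{e:window}
\big\{\tau \;\big|\; \lvert H_\omega(0)-V_\omega(0)\rvert\le\delta\big\}\quad\text{has length at most }2\delta.
\end{equation}

\subsection{Density}

We know from Lemma \ref{l:lines} that $\cU\subset\cC$. Let $p\in\cC$, and let $\sigma$ be a long prefix of a code beginning with $1$ of a fixed point. Let $K$ be the closed segment of the track centred at $p$, of radius $a_\sigma+b_\sigma$. It is arbitrarily short, and we may assume $K\subset\cC$.

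Choose $i\in\{0,1\}$ so that $\sigma i$ is even, then $N$ so that $\omega=\sigma i0^N$ satisfies $\lambda_\omega>2$ throughout $K$. By \eqref{e:near}, at $p$ the point $H_\omega(0)$ is within $a_\sigma+b_\sigma$ of the midpoint of $J_\omega$. It moves at speed at least $1$, so it coincides with this midpoint for some parameter in $K$. For that parameter $\omega$ is crossed, which proves item \ref{i:dense}.

\subsection{Positive exponent}

Let $p_0\in\cC$ with $\chi(p_0)>0$. The function $s\mapsto\sum_ia_i\lambda_i^{-s}$ has value $1$ and derivative $-\chi$ at $s=0$. There are thus $s>0$ and a segment $K\subset\cC$ of the track, centred at $p_0$, such that
\[q:=\sum_i\bar a_i^{\,1+s}b_i^{-s}<1,\qquad\text{where }\bar a_i=\sup_Ka_i.\]
We extend $\bar a$ to words multiplicatively.

Fix $A\ge1$, and consider the parameters in $K$ having a fixed point whose code $\xi$ begins with $1$ and satisfies $\lambda_{\xi|n}\le A$ for all $n$. For such a parameter and $\omega=\xi|n$, we have $b_\omega\le A\bar a_\omega$, and \eqref{e:near} gives
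\[\lvert H_\omega(0)-V_\omega(0)\rvert\le(1+A)\,\bar a_\omega\le(1+A)A^s\,\bar a_\omega^{\,1+s}b_\omega^{-s}.\]
Summing \eqref{e:window} over the words of length $n$ that begin with $1$, we see that these parameters have outer measure at most $2(1+A)A^sq^n$ for every $n$. They form a null set.

Letting $A\to\infty$ along the integers, we find that almost every parameter in $K$ has a steep fixed point. By Proposition \ref{p:porous} and Lemmas \ref{l:Gk} and \ref{l:necessary}, almost every parameter in $K$ lies in $\cU$. Fubini's theorem gives item \ref{i:full}.

\subsection{Negative exponent}

Let $p_0\in\cC$ be symmetric with $\chi(p_0)<0$. Then $\lambda_1<1$, and so $y_1y_2-x_1x_2=(a_1^2-b_1^2)/4>0$. This means that $\lambda_0\kappa>1$, and by symmetry $\lambda_2\kappa'>1$. Choose $s\in(0,1)$ such that $\sum_ia_i\lambda_i^s<1$.

Let $W\subset\cC$ be a compact neighbourhood of $p_0$, as small as we wish, on which $\lambda_1<1$, $\lambda_0\kappa>1$ and $\lambda_2\kappa'>1$, and such that
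\[q:=\sum_i\bar a_i^{\,1-s}\bar b_i^{\,s}<1,\]
where bars now denote suprema over $W$, again extended multiplicatively to words. By \eqref{e:cone}, for parameters in $W$ all codes of interior fixed points begin with $1$.

We first confine the fixed points further. At $p_0$ we have $x\le T(x)\le\frac12+\frac{b_1}2$ and $\frac12-x\ge\frac{a_1}2>\frac{b_1}2$ for $x\in I_0$. Hence $\lvert T(x)-\frac12\rvert\le\lvert x-\frac12\rvert$ on $I_0$, and likewise on $I_2$. Let $\Xi_m$ be the compact set of infinite words that begin with $1$ but not with $1^m$. Since $H_1$ and $V_1$ both fix $\frac12$, every $\xi\in\Xi_m$ satisfies, at $p_0$,
\[\lvert Y(\xi)-\tfrac12\rvert\le\lambda_1\lvert X(\xi)-\tfrac12\rvert\qquad\text{and}\qquad\lvert X(\xi)-\tfrac12\rvert\ge\tfrac12a_1^m,\]
so that $\lvert Y(\xi)-X(\xi)\rvert\ge\frac12(1-\lambda_1)a_1^m$.

Let $K_m$ be the closed segment of the track centred at $p_0$ of length $ca_1^m$. By Lemma \ref{l:speed}, we can choose $c>0$ independent of $m$ so that $K_m\subset\intr W$ and $X\ne Y$ on $\Xi_m$ throughout $K_m$. By compactness, the same holds on every translate $K$ of $K_m$ close enough to it. On such a $K$, all codes of interior fixed points begin with $1^m$.

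Now let $p\in K\cap\cU$. By Lemma \ref{l:crossed} it has a steep fixed point. Let $\omega$ be the shortest non-empty prefix of its code with $\lambda_\omega\ge1$. Since $\lambda_1<1$, we have $\omega=1^m\sigma$ for some word $\sigma$. By minimality, $a_\omega\le b_\omega\le Ca_\omega$ with $C=\sup_W\max_i\lambda_i$. Then \eqref{e:near} gives
\[\lvert H_\omega(0)-V_\omega(0)\rvert\le2b_\omega\le2Ca_\omega^{1-s}b_\omega^s\le2C\,a_1^m\lambda_1^{sm}\,\bar a_\sigma^{\,1-s}\bar b_\sigma^{\,s}.\]
Here $a_1$ and $\lambda_1$ are constant on $K$. Summing \eqref{e:window} over all words $\sigma$, we find that $K\cap\cU$ has measure at most $4Ca_1^m\lambda_1^{sm}/(1-q)$.

For $m$ large, and then for all $K$ close enough to $K_m$, this is less than half the length of $K$. By Fubini's theorem $W\setminus\cU$ has positive measure, which proves item \ref{i:sharp} and completes the proof of Theorem \ref{t:location}. \qed

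\end{document}
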